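\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A polynomial hyperbolic domain with nonempty core]{A polynomial Kobayashi hyperbolic domain in $\mathbb C^3$ with nonempty core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{32Q45, 32U05.}
\keywords{Kobayashi hyperbolicity, rigid domains, core, antipeak functions.}

\begin{abstract}
Gaussier and Shcherbina used a Wermer type set to construct a rigid pseudoconvex domain in $\C^3$ which is Kobayashi hyperbolic although its core is nonempty. We show by a short argument in one complex variable that the domain
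$$
\re\zeta>|z(z-1)w-1|^2\,(1+|z|^2+|w|^2)
$$
has these properties. We also deduce their antipeak criterion for Kobayashi hyperbolicity directly from the maximum principle.
\end{abstract}

\maketitle

\section*{Introduction}

The twice punctured plane $\C\setminus\{0,1\}$ resembles a bounded domain in one respect: by Landau's theorem, holomorphic disks in it with a given center have uniformly bounded derivative there. In another respect it resembles the whole plane: all its bounded subharmonic functions are constant. This paper shows how to pass both features on to a rigid domain in $\C^3$.

We write $\Delta_r:=\{\lambda\in\C:|\lambda|<r\}$, and $B_r(p)$ for the open Euclidean ball in $\C^n$ with center $p$ and radius $r$. The Kobayashi pseudometric $k_\Omega(q;v)$ of a domain $\Omega\subset\C^n$ is the infimum of $1/r$ over all holomorphic maps $f:\Delta_r\to\Omega$ with $f(0)=q$ and $f'(0)=v$. The domain is {\sl Kobayashi hyperbolic} if, locally in $q$, one has $k_\Omega(q;v)\geq c\norm{v}$ for some $c>0$. After rescaling the disks, this means that each point of $\Omega$ has a neighbourhood $U$ such that
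\begin{equation}\label{hyp-eq}
\sup\{\norm{f'(0)}:\ f:\Delta_1\to\Omega\ \text{holomorphic},\ f(0)\in U\}<\infty.
\end{equation}

Gaussier and Shcherbina proved two theorems on this notion in \cite{GS}, and we give new proofs of both. The first is a sufficient condition.

\begin{definition}
A {\sl strong antipeak function at infinity} for an unbounded domain $\Omega\subset\C^n$ is a plurisubharmonic (psh.) function $\varphi$ on $\Omega$ which is continuous, bounded and positive, and which tends to $0$ at infinity.
\end{definition}

\begin{theorem}[{\cite[Theorem 1]{GS}}]\label{hyp-thm}
Every unbounded domain in $\C^n$ that carries a strong antipeak function at infinity is Kobayashi hyperbolic.
\end{theorem}

The proof in \cite{GS} goes through Riemann maps and an estimate for harmonic measure. We instead build from $\varphi$ a psh.\ function with a logarithmic pole and apply the maximum principle. Estimating $k_\Omega$ by such functions is the method of Sibony \cite{Si}. Similar gluings of peak and antipeak functions are standard at finite boundary points, see for instance \cite{FN,GHH}.

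The second and main theorem concerns the core, which was introduced by Harz, Shcherbina and Tomassini \cite{HST}. We use the version of the definition adopted in \cite{GS}.

\begin{definition}
The {\sl core} $\mathfrak c(\Omega)$ of a domain $\Omega\subset\C^n$ is the set of points of $\Omega$ near which no bounded continuous psh.\ function on $\Omega$ is smooth and strictly psh.
\end{definition}

A domain is {\sl rigid} if it has the form $\{(z,\zeta)\in\C^{n-1}\times\C:\re\zeta>\Psi(z)\}$. Such a domain is pseudoconvex when $\Psi$ is psh. Shcherbina \cite{Sh} showed that hyperbolicity is equivalent to emptiness of the core for a class of domains in $\C^2$ which includes all rigid ones with $\Psi$ continuous and psh. In dimension three the equivalence breaks down.

\begin{theorem}[{\cite[Theorem 2]{GS}}]\label{main-thm}
For a suitable nonnegative psh.\ function $\Psi$ on $\C^2$, the rigid domain
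$$
\Omega_\Psi:=\{(z,w,\zeta)\in\C^3:\re\zeta>\Psi(z,w)\}
$$
is Kobayashi hyperbolic and $\mathfrak c(\Omega_\Psi)\neq\emptyset$. In particular, no bounded domain is biholomorphic to $\Omega_\Psi$.
\end{theorem}

We prove that one can take the polynomial
\begin{equation}\label{psi-eq}
\Psi:=|P|^2+|zP|^2+|wP|^2,\qquad\text{where}\quad P(z,w):=z(z-1)w-1.
\end{equation}
Like the original example, this one shows that the converse of Theorem~\ref{hyp-thm} is false.

\begin{corollary}\label{main-cor}
If $\Psi$ is given by \eqref{psi-eq}, then $\Omega_\Psi$ carries no strong antipeak function at infinity.
\end{corollary}

In \cite{GS} the function $\Psi$ vanishes on a Wermer type set, which is a limit of algebraic curves of growing degree. The argument there requires a potential for this set, a Liouville theorem on it, inductive estimates of its monodromy and a weight adapted to these estimates. The later example of Shcherbina and Zhang \cite{SZ}, a strictly pseudoconvex domain in $\C^2$, rests on the same construction, and we know of no other proof of Theorem~\ref{main-thm}. Here the Wermer type set is replaced by the single curve $\{P=0\}\simeq\C\setminus\{0,1\}$. The Liouville property is then classical, and the other steps are not needed. The deepest result we use is Bloch's theorem, which \cite{GS} uses as well.

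Two ideas are retained from \cite{GS}. One is to multiply a function vanishing on a set with the Liouville property by a growing weight. The other is to confine holomorphic disks to a sublevel set of $\Psi$ by Harnack's inequality. Placing a complex line in the core by Liouville's theorem is a known device, see \cite{HST} and \cite[Remark 8]{GHH}. That remark also recalls a rigid domain of Herbort whose defining polynomial resembles \eqref{psi-eq}, with a line in place of our curve. A domain containing a line is of course not hyperbolic. Finally, our division into two cases follows the pattern of Eastwood's theorem \cite{Ea} on manifolds mapped to a hyperbolic base, although we do not use that theorem.

Section~\ref{hyp-sect} contains the proof of Theorem~\ref{hyp-thm} and is independent of the rest. In Section~\ref{curve-sect} we record the two properties of the curve $\{P=0\}$ that we need. Theorem~\ref{main-thm} and Corollary~\ref{main-cor} are deduced from them in Section~\ref{main-sect}.

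\section{Proof of Theorem~\ref{hyp-thm}}\label{hyp-sect}

Let $\varphi$ be a strong antipeak function at infinity for $\Omega$, and let $p\in\Omega$. Choose $r,\alpha>0$ such that $B_{2r}(p)\subset\Omega$ and $\varphi>2\alpha$ on $B_{2r}(p)$. Then choose $R>r$ such that $\varphi<\alpha$ on $\Omega\setminus B_{R-r}(p)$. Put
$$
A:=\frac1\alpha\log\frac Rr>0,\qquad c:=\log r+2A\alpha=\log R+A\alpha .
$$
Fix $q\in B_r(p)$. The psh.\ function $v(x):=\log\norm{x-q}+A\varphi(x)$ is continuous on $\Omega\setminus\{q\}$. It satisfies $v>c$ on $\partial B_r(q)$ and $v<c$ on $\Omega\cap\partial B_R(q)$. For $x\in\Omega$ define
$$
u_q(x):=\begin{cases}
v(x)&\text{if }\norm{x-q}<r,\\
\max\{v(x),c\}&\text{if }r\leq\norm{x-q}\leq R,\\
c&\text{if }\norm{x-q}>R.
\end{cases}
$$
This function equals $v$ near the inner sphere and $c$ near the outer one, so it is psh.\ on $\Omega$. It is bounded above by $N:=\log R+A\sup_\Omega\varphi$, which does not depend on $q$.

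Let $f:\Delta_1\to\Omega$ be holomorphic with $f(0)=q$ and $f'(0)\neq0$, and write $f(\lambda)=q+\lambda g(\lambda)$. The function
$$
s(\lambda):=u_q(f(\lambda))-\log|\lambda|
$$
is subharmonic on $\Delta_1\setminus\{0\}$. Near the origin it equals $\log\norm{g}+A\,\varphi\circ f$, and this formula extends it subharmonically to $\Delta_1$. The maximum principle gives $s(0)\leq N-\log t$ for every $t\in(0,1)$. Hence
$$
\log\norm{f'(0)}\leq s(0)\leq N,
$$
and \eqref{hyp-eq} holds with $U=B_r(p)$. \qed

\begin{remark}
The same function shows that $\mathfrak c(\Omega)=\emptyset$, which was obtained in \cite[Remark 1]{GS} for strictly pseudoconvex $\Omega$. Indeed, on $B_r(p)$ replace $u_p(x)$ by $\max\{u_p(x),\norm{x-p}^2-r^2+c\}$. Nothing changes near $\partial B_r(p)$, where $u_p>c$. We obtain a bounded continuous psh.\ function on $\Omega$ that equals $\norm{x-p}^2-r^2+c$ near $p$.
\end{remark}

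\section{A twice punctured plane in $\Omega_\Psi$}\label{curve-sect}

From now on $P$ and $\Psi$ are given by \eqref{psi-eq}. As a sum of squared moduli of holomorphic functions, $\Psi$ is nonnegative and psh. Its zero set is the curve $\{P=0\}$. Therefore
$$
\gamma(z):=\Big(z,\frac1{z(z-1)},1\Big)
$$
defines a holomorphic immersion $\gamma:\C\setminus\{0,1\}\to\Omega_\Psi$.

\subsection{The Liouville property}

\begin{lemma}\label{core-lem}
Every bounded psh.\ function on $\Omega_\Psi$ is constant on the image of $\gamma$. This image is contained in $\mathfrak c(\Omega_\Psi)$, and $\Omega_\Psi$ is not biholomorphic to a bounded domain.
\end{lemma}

\begin{proof}
If $u$ is bounded and psh., then $u\circ\gamma$ is bounded and subharmonic on $\C\setminus\{0,1\}$. Isolated points are removable for such functions. So $u\circ\gamma$ extends to a bounded subharmonic function on $\C$, which is constant by Liouville's theorem.

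If $u$ were smooth and strictly psh.\ near $\gamma(z)$, then $u\circ\gamma$ would have positive Laplacian at $z$, because $\gamma'(z)\neq0$. Thus $\gamma(z)\in\mathfrak c(\Omega_\Psi)$. Finally, a biholomorphism $\Phi$ of $\Omega_\Psi$ onto a bounded domain would give the bounded smooth strictly psh.\ function $\norm{\Phi}^2$, and the core would be empty.
\end{proof}

\subsection{Landau's estimate}

The next lemma is Landau's classical theorem. For completeness we recall its textbook derivation (see \cite[Chapter 10]{Re}) from the following result.

\medskip
\noindent{\bf Bloch's Theorem.} {\sl There is an absolute constant $\theta>0$ such that the image of every holomorphic function $v$ on $\Delta_r$ with $v'(0)\neq0$ contains a disk of radius $\theta r|v'(0)|$.}

\begin{lemma}[Landau]\label{landau-lem}
For each $M>0$ there is $L(M)>0$ such that, for all $r>0$, every holomorphic function $g:\Delta_r\to\C\setminus\{0,1\}$ with $|g(0)|\leq M$ satisfies $|g'(0)|\leq L(M)/r$.
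\end{lemma}

\begin{proof}
A holomorphic function $F$ on $\Delta_r$ that omits $\pm1$ equals $\cos\pi u$ for a holomorphic $u$: take $e^{i\pi u}=F+\sqrt{F^2-1}$. Thus $2g-1=\cos\pi u$, and after adding an even integer to $u$ we have $|\re u(0)|\leq1$. Since $|\im t|\leq|\cos t|$ for $t\in\C$, it follows that $|u(0)|\leq2M+2$.

The function $u$ omits all integers. So $u=\cos\pi v$, where $v$ is holomorphic and omits the points $m\pm\frac i\pi\operatorname{arcosh}k$ for all integers $m$ and $k\geq1$. The numbers $\frac1\pi\operatorname{arcosh}k$ increase from $0$ to $\infty$ in steps smaller than $1$, so every disk of radius $1$ contains one of these points. Bloch's Theorem gives $|v'(0)|\leq1/(\theta r)$. From $2g'=\pi^2\sin(\pi u)\sin(\pi v)\,v'$ and $|\sin t|\leq1+|\cos t|$ we get the claim with $L(M)=\pi^2(M+1)(2M+3)/\theta$.
\end{proof}

\section{Proofs of Theorem~\ref{main-thm} and Corollary~\ref{main-cor}}\label{main-sect}

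\subsection{Proof of Theorem~\ref{main-thm}}

By Lemma~\ref{core-lem}, only \eqref{hyp-eq} is left to check. Fix $M\geq1$ and let $f=(z,w,\zeta):\Delta_1\to\Omega_\Psi$ be holomorphic with $\norm{f(0)}<M$. We bound $f'(0)$ in terms of $M$ alone.

Put $h(\lambda):=P(z(\lambda),w(\lambda))$. By the definition of $\Omega_\Psi$,
$$
|h|^2+|zh|^2+|wh|^2<\re\zeta\quad\text{on }\Delta_1 .
$$
In particular $\re\zeta>0$. The Schwarz lemma for the half-plane gives $|\zeta'(0)|\leq2M$, and Harnack's inequality gives $\re\zeta\leq3M$ on $\Delta_{1/2}$. So $h$, $zh$ and $wh$ are bounded in modulus by $\sqrt{3M}$ on $\Delta_{1/2}$. By the Cauchy estimates,
\begin{equation}\label{cauchy-eq}
|h'|,\ |(zh)'|,\ |(wh)'|\ \leq\ C:=4\sqrt{3M}\quad\text{on }\Delta_{1/4}.
\end{equation}
To estimate $z'(0)$ and $w'(0)$ we look at the size of $h(0)$.

\medskip
\noindent{\bf Case 1.} $|h(0)|\geq1/2$.

\smallskip
We have $hz'=(zh)'-zh'$ and $hw'=(wh)'-wh'$. So \eqref{cauchy-eq} gives
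$$
|z'(0)|,\ |w'(0)|\leq2C(1+M).
$$

\medskip
\noindent{\bf Case 2.} $|h(0)|<1/2$.

\smallskip
Let $r:=1/(2C)<1/4$. By \eqref{cauchy-eq} we have $|h|<1$ on $\Delta_r$. Hence the function
\begin{equation}\label{key-eq}
z(z-1)w=1+h
\end{equation}
has no zero in $\Delta_r$, and $z$ omits $0$ and $1$ there. Lemma~\ref{landau-lem} gives
$$
|z'(0)|\leq2CL(M).
$$
Differentiating \eqref{key-eq} and multiplying by $w$, we find $(1+h)w'=wh'-(2z-1)w^2z'$. Since $|1+h(0)|>1/2$, this yields
$$
|w'(0)|\leq2MC+4(2M+1)M^2CL(M).
$$

\medskip
In both cases $\norm{f'(0)}$ is bounded by a constant depending only on $M$. Thus \eqref{hyp-eq} holds with $U=\Omega_\Psi\cap B_M(0)$. These open sets cover $\Omega_\Psi$, which is therefore Kobayashi hyperbolic. \qed

\begin{remark}
The particular function constructed in \cite{GS} has a further feature, called Property $(\mathcal F)$ there and used in \cite{SZ}: in each of its sublevel sets, the size of holomorphic disks is bounded independently of their centers. This is not part of Theorem~\ref{main-thm}, and it fails for \eqref{psi-eq}, because $\{P=0\}$ contains graphs over arbitrarily large disks. Hyperbolicity only asks for a bound that is locally uniform in the center, and this is why one algebraic curve suffices.
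\end{remark}

\subsection{Proof of Corollary~\ref{main-cor}}

By Lemma~\ref{core-lem}, a bounded positive psh.\ function on $\Omega_\Psi$ equals a positive constant on the image of $\gamma$. This image is unbounded, so the function cannot tend to $0$ at infinity. \qed

\end{document}
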